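\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\J}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\uk}{\underline\kappa}
\newcommand{\rd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\KL}[2]{\mathsf{KL}(#1\,|\,#2)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{H\hspace{-3pt}}
\newtheorem{assumptionB}{B\hspace{-3pt}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Sharp thresholds for quasi-Bayesian model selection]{Sharp sparsity thresholds for quasi-Bayesian model selection with spike-and-slab priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

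\begin{abstract}
We bound the Bayes factors of a spike-and-slab quasi-posterior with a concave log-quasi-likelihood, using neither a Laplace approximation nor third derivatives. Consider logistic and related regressions with $n$ observations, $p$ variables and $s$ signals of size at least a constant times $\sqrt{\log(p)/n}$. We show that model selection is consistent when $s\log p\le cn$ and $s^2\le cn\log p$. The best earlier condition known to us is $s^2\log p=o(n)$. Our second condition is sharp: in an isotropic logistic model the posterior rejects the true support once $s^2\ge Cn\log p$. For Gaussian designs it can be dropped, which leaves the optimal condition $s\log p\le cn$. With no assumption on the signal strength, the number of selection errors is at most a constant times the number of weak signals. We also obtain Bernstein--von Mises and variational approximations in Kullback--Leibler divergence, with leading errors $s^2/n$ and $s^{3/2}/n$.
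\end{abstract}

\section{Introduction}
Let $z$ be a dataset, and let $\ell(\cdot;z):\R^p\to\R$ be a log-likelihood or log-quasi-likelihood for a sparse parameter. Atchad\'e and Bhattacharyya \cite{AB} introduce an indicator vector $\delta\in\{0,1\}^p$ with prior $\omega$, fix slab and spike precisions $\rho_1,\rho_0>0$, and base inference on
\begin{equation}\label{post}
\Pi(\delta,\rd\theta|z)\propto e^{\ell(\theta_\delta;z)}\omega(\delta)
\Big(\frac{\rho_1}{2\pi}\Big)^{\frac{|\delta|}2}\Big(\frac{\rho_0}{2\pi}\Big)^{\frac{p-|\delta|}2}
e^{-\frac{\rho_1}2\|\theta_\delta\|^2-\frac{\rho_0}2\|\theta-\theta_\delta\|^2}\rd\theta .
\end{equation}
Here $|\delta|$ counts the selected coordinates, and $\theta_\delta$ is $\theta$ with the other coordinates set to zero. The pair $(\delta,\theta_\delta)$ follows the usual point-mass spike-and-slab posterior, so our selection results apply to that posterior too.

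The central results of \cite{AB} are that $\Pi$ selects the support of an $s$-sparse target $\theta_\star$ (their Theorem 5) and is then close to a Gaussian law (their Theorem 7). They need all signals to exceed the $\ell_2$ contraction rate, typically $\sqrt{s\log(p)/n}$, and the behavior of $\Pi$ for weaker signals is left open. Their selection bound also contains the exponential of a cubic Taylor remainder. When third derivatives have their usual order $n$, this factor is bounded only if $s^6\log^3p=O(n)$.

For linear regression the theory is well developed \cite{CSV}. Beyond quadratic $\ell$, work on selection has relied on quadratic approximations of the log-likelihood in each competing model \cite{BDT,TM,HWA,LCM,LL}. The strongest results we know are those of Lee, Chae and Martin \cite{LCM}, for a fractional posterior with an empirical prior, and of Li and Lu \cite{LL}, for the ordinary posterior. For logistic regression they compare with ours as follows.

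\begin{center}\small
\begin{tabular}{lll}
\hline
 & squared signal & sparsity\\ \hline
\cite{AB} & $s\log(p)/n$ & $s^6\log^3p=O(n)$\\
\cite{TM} & $s\log(p)/n$ & $s^3\log p=o(n)$\\
\cite{LCM} & $\log(p)/n$ & $s^3\log p=o(n)$\\
\cite{LL} & $\log(p)/n$ & $s^2\log p=o(n)$\\
Theorem \ref{thm:reg}, fixed or sub-Gaussian design & $\log(p)/n$ & $s\log p\le cn$, $s^2\le cn\log p$\\
Theorem \ref{thm:reg}, Gaussian design & $\log(p)/n$ & $s\log p\le cn$\\
Theorem \ref{thm:fail}, selection fails & $\log(p)/n$ & $s^2\ge Cn\log p$\\ \hline
\end{tabular}
\end{center}
The verification for fixed designs in \cite{LL} uses $s^3=o(n\log p)$ in addition.

Our contribution rests on one observation. A quadratic approximation of a marginal likelihood makes an error in each of the $s$ true coordinates, although these coordinates are common to the models being compared. We integrate the common coordinates exactly and apply Pr\'ekopa's theorem to what remains. Selection is then governed by two vectors: the mean of $\theta$ and the mean of the score, both under the posterior of the true model. This gives the general bound of Theorem \ref{thm:sel}. In regression the averaged score can carry a bias of order $s$, which competes with noise of order $\sqrt{n\log p}$. This explains the threshold $s^2\asymp n\log p$. For Gaussian designs, independence removes the bias.

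Our results do not contain all the earlier ones. We assume that $\ell$ is concave, which Theorem 5 of \cite{AB} does not, and our regression theorem excludes the Poisson model, which \cite{LCM,LL} treat.

Section \ref{sec:ass} gives the assumptions. Sections \ref{sec:sel} and \ref{sec:approx} contain the general results on selection and on Gaussian approximation. The thresholds in the table are stated in Section \ref{sec:ex}. Proofs are deferred to the appendix.

\subsection{Notation}
We identify $\delta$ with a subset of $\{1,\dots,p\}$ and write $\triangle$ for the symmetric difference. The subspace of vectors supported in $U$ is $\R^U$; it carries its own Lebesgue measure. The gradient within $\R^U$ is $\nabla_U$. The norm $\|\cdot\|$ is Euclidean, and $\|w\|_A^2=w'Aw$. The target $\theta_\star\neq0$ has support $S$, and $s=|S|$. We always write $h=\theta-\theta_\star$, and we usually omit $z$. Limits are taken as $p\to\infty$, and all other quantities may depend on $p$.

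\section{Main assumptions and the averaged score}\label{sec:ass}
We use the prior of \cite{AB}.

\begin{assumption}\label{H1}
$\omega(\delta)=\mathsf q^{|\delta|}(1-\mathsf q)^{p-|\delta|}$, where $\mathsf q/(1-\mathsf q)=p^{-1-u}$ for a fixed $u>0$.
\end{assumption}

The next assumption concerns a given dataset.

\begin{assumption}\label{H2}
The function $\ell$ is concave and twice continuously differentiable. There are an integer $\bar s\ge s$, numbers $R>0$ and $0<\uk\le\bar\kappa$, and a positive semidefinite matrix $\J$ with the following property. For all $U\supseteq S$ with $|U|\le s+\bar s$, and all $\theta,w\in\R^U$,
\begin{gather*}
\uk\|w\|^2\le\|w\|_\J^2\le\bar\kappa\|w\|^2,\qquad -w'\nabla^2\ell(\theta)w\le\bar\kappa\|w\|^2,\\
-w'\nabla^2\ell(\theta)w\ge\|w\|_\J^2\quad\text{if }\|\theta-\theta_\star\|_\J\le2R .
\end{gather*}
\end{assumption}

\begin{remark}
These are restricted eigenvalue conditions of the kind used in \cite{AB}, and one may take $\J=\uk I$. The lower bound is local. The Hessian is not required to be nearly constant.
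\end{remark}

Define the contraction set and its sections by
\[
\cB_\delta=\{\delta\}\times\{\theta:\|\theta_\delta-\theta_\star\|_\J\le R\},\qquad \cB=\bigcup_{|\delta|\le\bar s}\cB_\delta .
\]
To make the curvature global we subtract a penalty that vanishes on this set:
\[
P(\theta)=(\|h\|_\J-R)_+^2,\qquad L(\theta)=\ell(\theta)-\frac{\rho_1}2\|\theta\|^2-P(\theta),\qquad K=3\bar\kappa+\rho_1 .
\]
Let $\nu$ be the probability measure on $\R^S$ with density proportional to $e^L$. Up to the penalty, it is the posterior of the true model. Set
\[
\bar\theta=\E_\nu\theta,\qquad g=\E_\nu\nabla L(\theta)\in\R^p .
\]
We call $g$ the averaged score. Integration by parts shows that $g_j=0$ for $j\in S$. For $T\subseteq S^c$ with $|T|\le\bar s$, put
\[
\xi(T)=\sup_{w\in\R^{S\cup T}}\big\{2\ip gw-\|w\|_\J^2\big\}\le|T|\,\|g\|_\infty^2/\uk .
\]

\section{Model selection consistency}\label{sec:sel}
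The following bound charges one factor for the false positives and one for each false negative.

\begin{theorem}\label{thm:sel}
Assume H\ref{H1}--H\ref{H2}. For $\tau\in(0,1)$ set
\[
a(T)=\Big(\frac1{p^{1+u}}\sqrt{\frac{\rho_1}{(1-\tau)\uk}}\Big)^{|T|}e^{\frac{\xi(T)}{2(1-\tau)}},\qquad
b_j=e\,p^{1+u}\sqrt{\frac K{\rho_1}}\;e^{-\tau\uk\bar\theta_j^2/2}.
\]
Then, whenever $|\delta|\le\bar s$,
\begin{equation}\label{upper}
\Pi(\cB_\delta)\le a(\delta\setminus S)\prod_{j\in S\setminus\delta}b_j .
\end{equation}
Consequently, with $\tau=1/2$,
\begin{equation}\label{upper2}
1-\Pi(\cB_S)\le\Pi(\cB^c)+\exp\Big(p^{-u}\sqrt{2\rho_1/\uk}\;e^{\|g\|_\infty^2/\uk}+\sum_{j\in S}b_j\Big)-1 .
\end{equation}
Conversely,
\begin{equation}\label{lower}
\Pi(\cB_S)\le p^{1+u}\sqrt{K/\rho_1}\;e^{-\|g\|_\infty^2/(2K)} .
\end{equation}
\end{theorem}
\begin{proof}See Section \ref{pf:sel}.\end{proof}

\begin{remark}
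Inequality \eqref{upper2} takes the place of Theorem 5 of \cite{AB}. The term $\Pi(\cB^c)$ appears there as well, and is the subject of their Theorems 2 and 3. The third-derivative factor is gone, and signals enter one coordinate at a time. The assumption on likelihood ratios over all sparse supermodels is replaced by a bound on the single vector $g$. By \eqref{lower}, such a bound is necessary: if $\uk$ and $K$ are of order $n$ and $\log(K/\rho_1)=O(\log p)$, then $\Pi(\cB_S)\to1$ forces $\|g\|_\infty^2=O(n\log p)$.
\end{remark}

\section{Posterior approximations}\label{sec:approx}
For a Gaussian law $\gamma$ on $\R^S$, let $\Pi_\gamma$ be the law under which $\delta=S$, $\theta_S\sim\gamma$, and the other coordinates are independent $\mathbf N(0,\rho_0^{-1})$. Let $\hat\theta$ maximize $\ell$ over $\R^S$, let $\mathcal I=-\nabla_S^2\ell(\hat\theta)$, and let $\hat\gamma=\mathbf N(\hat\theta,\mathcal I^{-1})$. The Bernstein--von Mises limit of \cite{AB} is $\Pi_{\hat\gamma}$.

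Let $\mathsf a_{\rm op}$ and $\mathsf a_{\rm F}$ be the suprema over $\theta\in\R^S$ of the operator norm and the Frobenius norm of the tensor $\nabla_S^3\ell(\theta)$. Set
\[
r=\sqrt s+\frac{\|\nabla_S\ell(\theta_\star)\|+\rho_1\|\theta_\star\|}{\sqrt{\uk}},\qquad
\mathsf e=-\log\Pi(\cB_S)+\frac{12\bar\kappa}{\uk}e^{-R^2/8}.
\]

\begin{theorem}\label{thm:KL}
Assume H\ref{H1}--H\ref{H2}, $R\ge2r$, and that $\ell$ is three times continuously differentiable. Then $\hat\gamma$ is well defined, and
\begin{equation}\label{KL1}
\KL{\Pi_{\hat\gamma}}\Pi\le\frac{2\mathsf a_{\rm op}^2s^2}{\uk^3}+\frac{2\rho_1^2}{\uk}\Big(\|\theta_\star\|+\frac r{\sqrt{\uk}}\Big)^2+\mathsf e .
\end{equation}
Moreover, there is a Gaussian law $\gamma$ on $\R^S$ such that
\begin{equation}\label{KL2}
\KL{\Pi_\gamma}\Pi\le\mathsf a_{\rm F}^2/\uk^3+\mathsf e .
\end{equation}
\end{theorem}
\begin{proof}See Section \ref{pf:KL}.\end{proof}

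\begin{remark}
For a known support, the order $s^2/n$ that results from \eqref{KL1} is due to Katsevich \cite{K1} and to Kasprzak, Giordano and Broderick \cite{KGB}, and it cannot be improved in general \cite{K2}. We take the use of the log-Sobolev inequality from \cite{KGB}. The cancellation behind \eqref{KL2} is the one identified by Katsevich and Rigollet \cite{KR}, who obtain a total variation error of order $s/\sqrt n$. Refined decompositions of the cubic tensor of a generalized linear model also appear in \cite{AR}. The point of Theorem \ref{thm:KL} is that, through Theorem \ref{thm:sel}, such bounds hold when the support is unknown.
\end{remark}

\subsection{Implications for variational approximations}
Fix a template $S^+\subseteq\{1,\dots,p\}$. Consider the laws $\prod_j\mathbf{Ber}(q_j)\otimes\mathbf N(m,V)$, where $q_j\in[0,1]$ and where $V_{jk}=0$ for $j\ne k$ unless $j,k\in S^+$. This is the midsize family of \cite{AB}, with the endpoints $q_j\in\{0,1\}$ allowed. Taking $S^+=\{1,\dots,p\}$ gives their full family. Let $Q$ minimize $\KL\cdot\Pi$ over the family. If $S^+\supseteq S$, then every $\Pi_\gamma$ is a member, so \eqref{KL2} and Pinsker's inequality give
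\begin{equation}\label{VA}
2\|Q-\Pi\|_{\rm tv}^2\le\KL Q\Pi\le\mathsf a_{\rm F}^2/\uk^3+\mathsf e .
\end{equation}
For comparison, \cite{RSC} gives contraction rates for variational approximations in sparse logistic regression, and \cite{LGL} gives a variational Bernstein--von Mises theorem for linear regression.

\section{Examples}\label{sec:ex}
\subsection{Regression with a convex loss}
We observe independent pairs $(x_i,y_i)$, $1\le i\le n$, and take
\[
\ell(\theta)=-\sum_{i=1}^n\psi(\ip{x_i}\theta,y_i).
\]
Primes on $\psi$ denote derivatives in its first argument. Let $X$ have rows $x_i'$, and set
\[
\eta_i=\ip{x_i}{\theta_\star},\qquad J=\frac1n\sum_{i=1}^n\E[\psi''(\eta_i,y_i)x_ix_i'] .
\]
A constant $B\ge1$ is fixed throughout, and $\bar s=\lceil2+(B+5)/u\rceil s$.

\begin{assumptionB}\label{B1}
The loss is three times continuously differentiable, with $0\le\psi''\le B$ and $|\psi'''|\le B$. Almost surely,
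\begin{equation}\label{central}
\E\big[e^{\psi(\eta_i,y_i)-\psi(\eta_i+t,y_i)}\,\big|\,x_i\big]\le1\qquad\text{for all }t\in\R\text{ and all }i .
\end{equation}
Also $n\le p^B$, $\rho_1\ge p^{-B}$, and $\rho_1(1+\|\theta_\star\|^2)\le B$.
\end{assumptionB}

Condition \eqref{central} is a conditional version of the central condition of \cite{vE}. It holds for a correctly specified likelihood, such as the logistic or probit likelihood. By Jensen's inequality it holds for their powers of order at most one. It also holds for $\psi(t,y)=(y-t)^2/(2\sigma^2)$ when the errors are sub-Gaussian with variance proxy $\sigma^2$.

We consider three kinds of design.

\begin{assumptionB}[Sub-Gaussian]\label{B2}
The pairs are identically distributed, $J\succeq I/B$, and $\E\exp(\ip{x_1}v^2/B^2)\le2$ for all unit vectors $v$.
\end{assumptionB}

\begin{assumptionB}[Gaussian]\label{B3}
B\ref{B2} holds, $x_1\sim\mathbf N(0,\Sigma)$, and the law of $y_1$ given $x_1$ depends only on $\eta_1$.
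\end{assumptionB}

\begin{assumptionB}[Fixed]\label{B4}
The $x_i$ are deterministic, and $\psi''$ does not depend on $y$. Every unit vector $v$ with at most $s+\bar s$ nonzero entries satisfies $v'Jv\ge1/B$ and $\|Xv\|_3^3\le Bn$.
\end{assumptionB}

For logistic and probit regression with a sub-Gaussian design, the lower bound on $J$ follows by truncating $\eta_1$, provided that $\E x_1x_1'\succeq cI$ and $\|\theta_\star\|=O(1)$. Assumption B\ref{B4} is similar to the cubic spread condition of \cite{LL}.

\begin{theorem}\label{thm:reg}
There are positive constants $c_0,C_1,C_2$, depending only on $(B,u)$, for which the following holds. Assume H\ref{H1}, B\ref{B1}, $s\log p\le c_0n$, and one of the following:
\begin{enumerate}
\item[(a)] B\ref{B2} or B\ref{B4}, together with $s^2\le c_0n\log p$;
\item[(b)] B\ref{B3}.
\end{enumerate}
Let $s_{\rm w}$ be the number of $j\in S$ with $|\theta_{\star j}|<C_1\sqrt{\log(p)/n}$. Then, with probability tending to one,
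\[
\Pi\big(|\delta\triangle S|>C_2s_{\rm w}\big)\le p^{-u/2}.
\]
In particular, if $s_{\rm w}=0$, then $\Pi(\delta=S)\ge1-p^{-u/2}$ with probability tending to one.
\end{theorem}
\begin{proof}See Section \ref{pf:reg}.\end{proof}

\begin{remark}
\begin{enumerate}
\item The order $\sqrt{\log(p)/n}$ matches the information-theoretic lower bound for support recovery in sparse linear regression \cite{W}. If $\|\theta_\star\|=O(1)$, then $s_{\rm w}=0$ already forces $s\log p=O(n)$. In this sense (b) is optimal up to constants.
\item The case $s_{\rm w}>0$ addresses the question about weak signals raised in \cite{AB}. The number of errors does not grow with the number of strong signals.
\item Every $u>0$ is allowed. The condition on the model prior in \cite{LL} corresponds to $u>1$.
\end{enumerate}
\end{remark}

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:reg}, suppose that $s_{\rm w}=0$ and $s\le n^{2/3}$. (The latter is automatic in case (a).) Then
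\[
\KL{\Pi_{\hat\gamma}}\Pi=O_P\big(s^2/n+p^{-u/2}\big).
\]
If in addition B\ref{B2} holds and the template contains $S$, then
\[
\KL Q\Pi=O_P\big(s^{3/2}/n+p^{-u/2}\big).
\]
\end{corollary}
\begin{proof}See Section \ref{pf:cor}.\end{proof}

The full variational approximation is therefore consistent in total variation up to $s=o(n^{2/3})$.

\subsection{A logistic model in which selection fails}
Let $S=\{1,\dots,s\}$ and $\theta_{\star j}=s^{-1/2}$ for $j\in S$. Let $\Gamma$ be the orthogonal projection of $\R^S$ onto the complement of $\theta_\star$. Take independent $\chi_i\sim\mathbf{Ber}(1/2)$ and standard Gaussian vectors $W_i\in\R^S$, and set
\begin{equation}\label{design}
x_{i,S}=\theta_\star+\sqrt2\,\chi_i\Gamma W_i,\qquad x_{i,s+1}=2\chi_i-1 .
\end{equation}
The remaining coordinates are independent standard Gaussians. The responses follow the logistic model with parameter $\theta_\star$, and $\ell$ is its log-likelihood. Here $\eta_i=1$ and $\E x_ix_i'=I$, so $J$ is a multiple of the identity. If $n\le p$ and $p^{-1}\le\rho_1\le1$, then B\ref{B1} and B\ref{B2} hold with an absolute constant $B$.

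\begin{theorem}\label{thm:fail}
Assume H\ref{H1}, $n\le p$ and $p^{-1}\le\rho_1\le1$ in this model. There is a constant $C_5$, depending only on $u$, such that if
\[
s\log p\le c_0n\qquad\text{and}\qquad s^2\ge C_5n\log p,
\]
then $s_{\rm w}=0$ and yet $\Pi(\delta=S)\le3p^{-u}$ with probability tending to one.
\end{theorem}
\begin{proof}See Section \ref{pf:fail}.\end{proof}

The conditions hold, for example, when $p=n^2$ and $s=\lfloor n^{0.6}\rfloor$. So the condition $s^2\le c_0n\log p$ in Theorem \ref{thm:reg}(a) is sharp up to its constant, and no fixed value of $u$ removes it.

The mechanism is an incidental-parameter effect of the kind found by Neyman and Scott \cite{NS}. Only the observations with $\chi_i=1$ involve the $s-1$ directions orthogonal to $\theta_\star$. Fitting those directions shifts the apparent intercept of that group by an amount of order $s/n$. The null variable $x_{i,s+1}$ is then selected to absorb the shift.

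\appendix
\section{Proofs of the main results}
\subsection{Some preliminary lemmas}
Set
\[
\pi_\delta=\omega(\delta)\Big(\frac{\rho_1}{2\pi}\Big)^{|\delta|/2},\qquad
m_\delta=\int_{\R^\delta}e^L,\qquad
\mathcal Z=\sum_\delta\pi_\delta\int_{\R^\delta}e^{L+P}.
\]
Then $\mathcal Z$ is the normalizing constant of \eqref{post}. It is finite because a concave function lies below an affine one. Since $P\ge0$, and $P(\theta_\delta)=0$ on $\cB_\delta$, any two models $\delta,\delta'$ satisfy
\begin{equation}\label{ratio}
\Pi(\cB_\delta)\le\frac{\pi_\delta m_\delta}{\mathcal Z}\le\frac{\pi_\delta m_\delta}{\pi_{\delta'}m_{\delta'}} .
\end{equation}

\begin{lemma}\label{lem:L}
Assume H\ref{H2}.
\begin{enumerate}
\item[(i)] On each subspace $\R^U$ in H\ref{H2}, the gradient $\nabla_UL$ is Lipschitz, $L+\frac K2\|\cdot\|^2$ is convex, and both $L+\frac12\|\cdot\|_\J^2$ and $\ell-P+\frac12\|\cdot\|_\J^2$ are concave.
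\item[(ii)] Let $\mu$ be a law on $\R^S$ with finite second moment and $\E_\mu\ip{\nabla L}h=-s$. Then $\E_\mu\|h\|_\J^2\le r^2$. This applies to $\mu=\nu$.
\item[(iii)] Let $\mu$ be $\nu$, or a Gaussian law on $\R^S$ with precision matrix at least $\J_{SS}$ and $\E_\mu\|h\|_\J^2\le r^2$. Then $\mu(\|h\|_\J>r+t)\le e^{-t^2/2}$ for $t\ge0$. If $R\ge2r$, then $\E_\mu\|\nabla_SP\|^2\le8\bar\kappa e^{-R^2/8}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function $(\|y\|-R)_+^2$ is continuously differentiable. For $\|y\|>R$, its Hessian has eigenvalues $2$ and $2(1-R/\|y\|)$. So on $\R^U$ we have $0\preceq\nabla^2P\preceq2\J$ off the sphere $\|h\|_\J=R$, and $\nabla^2P\succeq\J$ when $\|h\|_\J\ge2R$. Combine this with H\ref{H2} and integrate along lines.

(ii) By (i), $\|h\|_\J^2\le\ip{\nabla L(\theta_\star)-\nabla L(\theta)}h$. Hence $x=(\E_\mu\|h\|_\J^2)^{1/2}$ satisfies $x^2\le(r-\sqrt s)x+s$, which gives $x\le r$. For $\nu$, the hypothesis follows by integration by parts.

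(iii) The tail bound is Lemma \ref{lem:std}(ii). If $R\ge2r$, it gives
\[
\E_\mu P\le\int_0^\infty2te^{-(R/2+t)^2/2}\rd t\le2e^{-R^2/8}.
\]
Finally, $\|\nabla_SP\|^2\le4\bar\kappa P$ on $\R^S$.
\end{proof}

We shall also use the following consequence of (i). If $\theta\in\R^U$ and $M\subseteq U$, then
\begin{equation}\label{gauss}
\int_{\R^M}e^{L(\theta+y)}\rd y\ge e^{L(\theta)}\int_{\R^M}e^{\ip{\nabla L(\theta)}y-K\|y\|^2/2}\rd y\ge e^{L(\theta)}\Big(\frac{2\pi}K\Big)^{|M|/2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:sel}}\label{pf:sel}
Let $T=\delta\setminus S$, $M=S\setminus\delta$ and $N=S\cap\delta$. For $w\in\R^{M\cup T}$ define
\[
F(w)=\log\int_{\R^N}e^{L(x+w)}\rd x,\qquad\varphi(w)=\min_{x\in\R^N}\|x+w\|_\J^2 .
\]
The quadratic form $\|x+w\|_\J^2-\varphi(w)$ is nonnegative, hence convex. By Lemma \ref{lem:L}(i), $L(x+w)+\varphi(w)/2$ is therefore jointly concave in $(x,w)$. By Pr\'ekopa's theorem, $F+\varphi/2$ is concave. (This way of preserving strong log-concavity goes back to \cite{BL}.)

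The function $e^L$ has Gaussian decay and $\nabla L$ grows at most linearly, so we may differentiate $F$ under the integral. For $w\in\R^T$ and $\theta\in\R^S$, concavity gives
\begin{equation}\label{tangent}
F(w)\le F(\theta_M)+\ip{\nabla F(\theta_M)}{w-\theta_M}-\tfrac12\varphi(w-\theta_M).
\end{equation}
We average over $\theta\sim\nu$ and treat the three terms in turn.

First, $e^F/m_S$ is the density of $\theta_M$ on $\R^M$. By \eqref{gauss}, the conditional density of $\theta_M$ given $\theta_N$ is at most $(K/2\pi)^{|M|/2}$, and so is its marginal density. Hence
\[
F(\theta_M)\le\log m_S+\frac{|M|}2\log\frac K{2\pi}.
\]

Second, $\nabla F(\theta_M)=\E_\nu[\nabla_{M\cup T}L(\theta)\,|\,\theta_M]$. By integration by parts,
\[
\E_\nu\ip{\nabla F(\theta_M)}{w-\theta_M}=\ip gw+|M| .
\]

Third, $\E_\nu\varphi(w-\theta_M)\ge\varphi(w-\bar\theta_M)$ by Jensen's inequality. The right side is at least $\uk\|\bar\theta_M\|^2$. It is also at least
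\[
\varphi_T(w):=\min_{x\in\R^S}\|x+w\|_\J^2 .
\]
We use these two lower bounds with weights $\tau$ and $1-\tau$. Then \eqref{tangent} yields
\[
\frac{e^{F(w)}}{m_S}\le\Big(e\sqrt{\frac K{2\pi}}\Big)^{|M|}e^{-\tau\uk\|\bar\theta_M\|^2/2}\;e^{\ip gw-(1-\tau)\varphi_T(w)/2}.
\]
We have $\varphi_T(w)\ge\uk\|w\|^2$. Since $g_S=0$, we also have $\sup_w\{2\ip gw-\varphi_T(w)\}=\xi(T)$. Integrating over $w\in\R^T$ therefore gives
\[
\frac{m_\delta}{m_S}\le\Big(e\sqrt{\frac K{2\pi}}\Big)^{|M|}e^{-\tau\uk\|\bar\theta_M\|^2/2}\Big(\frac{2\pi}{(1-\tau)\uk}\Big)^{|T|/2}e^{\frac{\xi(T)}{2(1-\tau)}}.
\]
Now $\pi_\delta/\pi_S=(p^{-1-u}\sqrt{\rho_1/2\pi})^{|T|-|M|}$, so \eqref{upper} follows from \eqref{ratio}.

To obtain \eqref{upper2}, sum over $(T,M)\neq(\emptyset,\emptyset)$, and use $\xi(T)\le|T|\|g\|_\infty^2/\uk$ and $1+x\le e^x$.

For the converse, let $j\notin S$ and let $e_j$ be the $j$th basis vector. By Jensen's inequality and Lemma \ref{lem:L}(i),
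\[
\frac{m_{S\cup\{j\}}}{m_S}=\int_\R\E_\nu e^{L(\theta+te_j)-L(\theta)}\rd t\ge\int_\R e^{g_jt-Kt^2/2}\rd t=\sqrt{\frac{2\pi}K}\,e^{g_j^2/(2K)}.
\]
Apply \eqref{ratio} with $\delta=S$ and $\delta'=S\cup\{j\}$, and choose the best $j$. If $S^c$ is empty, \eqref{lower} is trivial.\qed

\subsection{Proof of Theorem \ref{thm:KL}}\label{pf:KL}
On $\{\delta=S\}$, the unselected coordinates have the same law under $\Pi$ and $\Pi_\gamma$, and are independent of $\theta_S$. By \eqref{ratio}, the density of $\theta_S$ under $\Pi$ on this event satisfies
\[
\pi_Se^{L+P}/\mathcal Z\ge\Pi(\cB_S)\,e^L/m_S .
\]
Hence $\KL{\Pi_\gamma}\Pi\le-\log\Pi(\cB_S)+\KL\gamma\nu$. For $\gamma=\mathbf N(m,V)$, Lemma \ref{lem:std}(ii) gives
\begin{equation}\label{lsi}
\KL\gamma\nu\le\frac1{2\uk}\E_\gamma\big\|\nabla_SL(\theta)+V^{-1}(\theta-m)\big\|^2 .
\end{equation}

\emph{Proof of \eqref{KL1}.} By Lemma \ref{lem:L}(i), $\ell-P$ has a unique maximizer on $\R^S$. There $\|h\|_\J^2\le\ip{\nabla\ell(\theta_\star)}h$, so $\|h\|_\J\le r-\sqrt s<R$. As $P$ vanishes near this point, it is the unique maximizer $\hat\theta$ of the concave function $\ell$ on $\R^S$, and $\mathcal I\succeq\J_{SS}$. It follows that $\E_{\hat\gamma}\|h\|_\J^2\le r^2$.

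The vector in \eqref{lsi} is the sum of $\nabla_S\ell(\theta)+\mathcal I(\theta-\hat\theta)$, $-\rho_1\theta$ and $-\nabla_SP$. The first has norm at most $\mathsf a_{\rm op}\|\theta-\hat\theta\|^2/2$, and $\E_{\hat\gamma}\|\theta-\hat\theta\|^4\le3s^2/\uk^2$. Together with Lemma \ref{lem:L}(iii), this gives
\[
\KL{\hat\gamma}\nu\le\frac3{2\uk}\Big[\frac{3\mathsf a_{\rm op}^2s^2}{4\uk^2}+\rho_1^2\Big(\|\theta_\star\|+\frac r{\sqrt{\uk}}\Big)^2+8\bar\kappa e^{-R^2/8}\Big].
\]

\emph{Proof of \eqref{KL2}.} Let $W$ be standard Gaussian on $\R^S$. The function
\[
(m,A)\mapsto-\E L(m+AW)-\log|\det A|
\]
is differentiable for invertible $A$. It tends to infinity at infinity and near singular $A$, so it has a minimizer. Let $\gamma=\mathbf N(m,V)$ with $V=AA'$ at that minimizer. The first-order conditions are
\[
\E_\gamma\nabla_SL=0,\qquad\E_\gamma[\nabla_SL(\theta)(\theta-m)']=-I .
\]
Gaussian integration by parts gives $V^{-1}=-\E_\gamma\nabla_S^2L\succeq\J_{SS}$. Also $\E_\gamma\ip{\nabla L}h=-s$. So parts (ii) and (iii) of Lemma \ref{lem:L} apply to $\gamma$.

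The same two conditions say that $-V^{-1}(\theta-m)$ is the projection of $\nabla_SL$ onto the affine maps in $L^2(\gamma)$. The expectation in \eqref{lsi} is thus the squared distance from $\nabla_SL$ to these maps. For a scalar function $f$, two applications of the Gaussian Poincar\'e inequality give
\[
\E_\gamma\big(f-\E_\gamma f-\ip{\E_\gamma\nabla f}{\theta-m}\big)^2\le\uk^{-1}\E_\gamma\|\nabla f-\E_\gamma\nabla f\|^2\le\uk^{-2}\E_\gamma\|\nabla^2f\|_{\rm F}^2 .
\]
Apply this to each coordinate of $\nabla_S\ell$, and note that $\rho_1\theta$ is affine. The squared distance is then at most $2\mathsf a_{\rm F}^2/\uk^2+2\E_\gamma\|\nabla_SP\|^2$. Now \eqref{KL2} follows from \eqref{lsi} and Lemma \ref{lem:L}(iii).\qed

\subsection{Proof of Theorem \ref{thm:reg}}\label{pf:reg}
Unnumbered constants $C,c$ depend only on $(B,u)$, and $p$ is taken large. We choose $C_R$ first, then $\tau\in(0,1/2]$, then $C_1$ and $C_2$, and finally $c_0\le\min(1,C_1^{-2})$. The constants $C,c$ do not depend on $\tau$, $C_1$ or $c_0$. Put
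\[
\varepsilon_i=-\psi'(\eta_i,y_i),\quad G=\nabla\ell(\theta_\star)=X'\varepsilon,\quad H=-\nabla^2\ell(\theta_\star),\quad d=s+\log n .
\]
Note that $n\to\infty$, $d=o(n)$ and $d\le Cs\log p$. By \eqref{central},
\begin{equation}\label{mart}
\E e^{\ell(\theta)-\ell(\theta_\star)}\le1\qquad\text{for all }\theta .
\end{equation}

\medskip\noindent\underline{\tt The good event.}
Define
\[
v_j=J_{SS}^{-1}e_j\quad(j\in S),\qquad v_j=e_j-J_{SS}^{-1}J_{Sj}\quad(j\notin S).
\]
Then $\|v_j\|\le C$. For $w\in\R^S$, the product $v_j'Jw$ equals $w_j$ if $j\in S$, and $0$ otherwise.

Let $\cE$ be the event on which the conclusions of Lemma \ref{lem:design} hold for the following four pairs $(\cV,t)$:
\begin{itemize}
\item the $(s+\bar s)$-sparse vectors, with $t=t_1:=(s+\bar s)\log p$;
\item $\R^S$, with $t=d$;
\item $\bigcup_j\R v_j$, with $t=\log p$;
\item the union of the last two sets, with $t=s+2\log p$.
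\end{itemize}
Each $t$ is at most $n$ if $c_0$ is small, and $\mathbb P(\cE)\to1$. We work on $\cE$, and discard a few more events of vanishing probability along the way.

\medskip\noindent\underline{\tt Curvature.}
Take $\J=(1-\tau)nJ$, $\uk=n/(2B)$ and $R^2=C_Rs\log p$. The upper bounds in H\ref{H2} hold with $\bar\kappa=Cn$ by Lemma \ref{lem:design}(b). We have
\[
|\psi''(\eta_i+t,y_i)-\psi''(\eta_i,y_i)|\le B(1\wedge|t|).
\]
Let $U$ be as in H\ref{H2}, let $\theta,w\in\R^U$, and suppose that $\|h\|_\J\le2R$, so that $\|h\|\le C\sqrt{C_Rc_0}$. By Lemma \ref{lem:design}(a) and (c),
\begin{equation}\label{hess}
|w'(-\nabla^2\ell(\theta)-nJ)w|\le C\big(\sqrt{nt_1}+n\|h\|^{1/2}\big)\|w\|^2\le\tau n\,w'Jw
\end{equation}
once $c_0$ is small. So H\ref{H2} holds.

Since $\|G_S\|\le C\sqrt{nd}$, we have $r^2\le Cd$. Hence $R\ge2r$ for large $C_R$. Lemma \ref{lem:L} now gives
\begin{equation}\label{mom}
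\E_\nu\|h\|^2\le\frac{Cd}n,\qquad\E_\nu\|h\|^4\le\frac{Cd^2}{n^2},\qquad\E_\nu\|\nabla_SP\|\le C\sqrt n,\qquad\rho_1^2\E_\nu\|\theta\|^2\le C .
\end{equation}

\medskip\noindent\underline{\tt Sparsity and contraction.}
This step is standard; compare \cite{CSV,At,AB}. Let $C_3=2+u+B$. We have $\omega(S)\ge e^{-1}p^{-(1+u)s}$ and $K/\rho_1\le Cp^{2B}$. So \eqref{gauss} gives
\[
\mathcal Z\ge\pi_Sm_S\ge e^{\ell(\theta_\star)}p^{-C_3s}.
\]
The prior mass of $\{|\delta|>\bar s\}$ is at most $2p^{-u\bar s}$. By \eqref{mart}, Fubini's theorem and Markov's inequality, outside an event of probability $1/p$,
\[
\Pi(|\delta|>\bar s)\le2p^{1+C_3s-u\bar s}\le p^{-u}.
\]
If $h\in\R^U$ and $\|h\|_\J=R$, then for large $C_R$,
\[
\ell(\theta)-\ell(\theta_\star)\le C\sqrt{t_1}R-R^2/2\le-R^2/4 .
\]
By concavity, the bound $-R^2/4$ persists for $\|h\|_\J>R$. Taking $R^2\ge8(C_3s+u)\log p$, we obtain
\begin{equation}\label{contr}
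\Pi(\cB^c)\le p^{-u}+p^{C_3s}e^{-R^2/4}\le2p^{-u}.
\end{equation}

On $\cB$ we have $|\delta\triangle S|\le s+\bar s$. This proves the theorem when $s_{\rm w}>s/2$, if $C_2\ge2(1+\bar s/s)$. From now on we assume that $s_{\rm w}\le s/2$.

\medskip\noindent\underline{\tt The averaged score and the mean.}
We claim that
\begin{gather}
\max_{j\notin S}|\ip{g-G}{v_j}|\le C\sqrt{c_0n\log p},\label{claim1}\\
|\bar\theta_j|\ge\tfrac12|\theta_{\star j}|-C\sqrt{\log(p)/n}\qquad(j\in S).\label{claim2}
\end{gather}
Put $\bar h=\bar\theta-\theta_\star$, $\bar\varepsilon_i=-\E_\nu\psi'(\ip{x_i}\theta,y_i)$ and $D_j=\ip{Xv_j}{\bar\varepsilon-\varepsilon}$. Then
\begin{equation}\label{Dj}
\ip{g-G}{v_j}=D_j-\rho_1\ip{\bar\theta}{v_j}-\E_\nu\ip{\nabla P}{v_j}.
\end{equation}
The middle term is at most $C$ in absolute value. For $j\notin S$ the last term vanishes, because $\nabla P$ is a multiple of $Jh$ and $h\in\R^S$. For $j\in S$ it is at most $C\sqrt n$ in absolute value.

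\emph{Case (a).} Here $s^3=(s\log p)(s^2/\log p)\le n^2$, so $d\le Cn^{2/3}$. By Taylor's formula,
\[
|\bar\varepsilon_i-\varepsilon_i+\psi''(\eta_i,y_i)\ip{x_i}{\bar h}|\le B\,\E_\nu\ip{x_i}h^2 .
\]
H\"older's inequality, Lemma \ref{lem:design} and \eqref{mom} give, for every $j\le p$,
\begin{align*}
|D_j+nv_j'J\bar h|&\le|v_j'(H-nJ)\bar h|+B\|Xv_j\|_3\,\E_\nu\|Xh\|_3^2\\
&\le C\sqrt{(s+\log p)d}+C\big(n^{1/3}+\sqrt{\log p}\big)n^{2/3}\frac dn\\
&\le Cs+o\big(\sqrt{n\log p}\big)\le C\sqrt{c_0n\log p}.
\end{align*}
For $j\notin S$ we have $v_j'J\bar h=0$, and \eqref{claim1} follows from \eqref{Dj}. For $j\in S$ we have $v_j'J\bar h=\bar h_j$, $\ip g{v_j}=0$ and $|\ip G{v_j}|\le C\sqrt{n\log p}$. So \eqref{Dj} gives $n|\bar h_j|\le C\sqrt{n\log p}$, which implies \eqref{claim2}.

\emph{Case (b).} Since $I/B\preceq J\preceq B\Sigma$ and B\ref{B2} holds, the eigenvalues of $\Sigma$ lie in $[c,C]$.

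Let $j\notin S$ and $v=e_j-\Sigma_{SS}^{-1}\Sigma_{Sj}$. The centered Gaussian variable $\ip{x_i}v$ is independent of $(x_{i,S},y_i)$. Hence $v'Jw=0$ for all $w\in\R^S$, and so $v=v_j$. The vector $\bar\varepsilon-\varepsilon$ is a function of $(X_S,y)$. Given these variables, $D_j$ is therefore centered Gaussian with variance at most $C\|\bar\varepsilon-\varepsilon\|^2$. On $\cE$,
\[
\|\bar\varepsilon-\varepsilon\|\le B\,\E_\nu\|Xh\|\le C\sqrt d .
\]
A union bound shows that $\max_{j\notin S}|D_j|\le C\sqrt{d\log p}=o(\sqrt{n\log p})$ with probability tending to one. This proves \eqref{claim1}.

For \eqref{claim2} we use rotational invariance, as \cite{ZSC} does for the maximum likelihood estimator. Let $\tilde\theta$ be the mean of the law $\tilde\nu\propto e^{\ell-P}$ on $\R^S$, which is defined for every dataset. By Lemma \ref{lem:L}(i), Lemma \ref{lem:std}(ii) and \eqref{mom},
\[
\|\bar\theta-\tilde\theta\|\le\uk^{-1}\rho_1(\E_\nu\|\theta\|^2)^{1/2}\le C/n\qquad\text{on }\cE .
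\]
Let $O$ be a linear map of $\R^S$ with $O'\Sigma_{SS}O=\Sigma_{SS}$ and $O\theta_\star=\theta_\star$. Then $(O'x_{i,S},y_i)$ has the same law as $(x_{i,S},y_i)$. Hence $O'J_{SS}O=J_{SS}$ and $P(O\theta)=P(\theta)$. Transforming the data in this way replaces $\tilde\theta$ by $O^{-1}\tilde\theta$, so the law of $\tilde\theta$ is invariant under all such maps. We may thus write
\[
\tilde\theta-\theta_\star=\alpha\theta_\star+\beta\,\Sigma_{SS}^{-1/2}\mathsf U ,
\]
where $\mathsf U$ is uniform on the unit sphere orthogonal to $\Sigma_{SS}^{1/2}\theta_\star$. The last term is absent if $s=1$. On $\cE$,
\[
\alpha^2\|\theta_\star\|_\Sigma^2+\beta^2=\|\tilde\theta-\theta_\star\|_\Sigma^2\le Cd/n .
\]
Since $s_{\rm w}\le s/2$, we have $\|\theta_\star\|^2\ge C_1^2s\log(p)/(2n)$. So $\alpha^2\le C/C_1^2\le1/4$ for large $C_1$.

By concentration on the sphere \cite[Theorem 3.4.6]{V} and a union bound, with probability tending to one,
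\[
\|\Sigma_{SS}^{-1/2}\mathsf U\|_\infty\le C\min\big(1,\sqrt{\log(p)/s}\big).
\]
As $d\le s+B\log p$, the coordinates of $\beta\Sigma_{SS}^{-1/2}\mathsf U$ are at most $C\sqrt{\log(p)/n}$ in absolute value. This proves \eqref{claim2}.

\medskip\noindent\underline{\tt False positives.}
Let $T\subseteq S^c$ with $|T|=k$, where $1\le k\le\bar s$. Equip $V_T=\mathrm{span}\{v_j:j\in T\}$ with the norm $\|\cdot\|_{nJ}$, and let $\zeta_T$ be the norm of the linear form $\ip G\cdot$ on this space.

Each $w\in V_T$ equals $\sum_{j\in T}w_jv_j$, and $\sum_{j\in T}|w_j|\le\sqrt k\|w\|$. Hence $\zeta_T^2\le C_4k\log p$, where $C_4$ depends only on $(B,u)$. The space $\R^{S\cup T}$ is the $J$-orthogonal sum of $\R^S$ and $V_T$, and $\ip g\cdot$ vanishes on $\R^S$. So \eqref{claim1} gives
\[
\xi(T)^{1/2}\le(1-\tau)^{-1/2}\zeta_T+C\sqrt{c_0k\log p}.
\]
Consequently, if $\tau$ and $c_0$ are small enough,
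\begin{equation}\label{xi}
\frac{\xi(T)}{2(1-\tau)}\le\frac{\zeta_T^2}{2(1+\tau)}+C(\tau+\sqrt{c_0})k\log p\le\frac{\zeta_T^2}{2(1+\tau)}+\frac u{16}k\log p .
\end{equation}

Let $\mathsf D$ be the centered ball in $V_T$ of radius $\sqrt k(1+\sqrt{C_4\log p})$. This radius is at most $2R$ if $C_R$ is large. By \eqref{hess}, for $w\in\mathsf D$,
\[
\ell(\theta_\star+w)-\ell(\theta_\star)\ge\ip Gw-\frac{1+\tau}2\|w\|_{nJ}^2 .
\]
The maximum of the right side over $V_T$ is $\zeta_T^2/(2(1+\tau))$, and it is attained at a point of norm at most $\zeta_T$. The ball of radius $\sqrt k$ around that point lies in $\mathsf D$. On this smaller ball, the right side is within $k$ of its maximum. Exponentiate, integrate over $\mathsf D$, and use \eqref{mart}. Comparing the volumes of the two balls gives
\[
\E\Big[\mathbf 1_\cE\,e^{\zeta_T^2/(2(1+\tau))}\Big]\le\big(e+e\sqrt{C_4\log p}\big)^k\le p^{uk/32}.
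\]
By Markov's inequality, outside an event of probability at most $\sum_{k\ge1}p^{-uk/32}\to0$,
\[
\sum_{|T|=k}e^{\zeta_T^2/(2(1+\tau))}\le p^{(1+u/16)k}\qquad\text{for all }1\le k\le\bar s .
\]
Since $\rho_1\le(1-\tau)\uk$ for large $p$, this and \eqref{xi} yield
\begin{equation}\label{suma}
\sum_{|T|=k}a(T)\le p^{-7uk/8}\qquad(0\le k\le\bar s).
\end{equation}

\medskip\noindent\underline{\tt False negatives and conclusion.}
Every $j\in S$ satisfies $b_j\le p^{C_3}$. Suppose that $|\theta_{\star j}|\ge C_1\sqrt{\log(p)/n}$ and that $C_1$ is large. Then \eqref{claim2} gives $|\bar\theta_j|\ge\frac14C_1\sqrt{\log(p)/n}$, and hence
\[
b_j\le p^{C_3-\tau C_1^2/(64B)}\le p^{-1-u}.
\]
Put $\lambda=p^{3u/4}$. By \eqref{upper} and \eqref{suma},
\[
\sum_{|\delta|\le\bar s}\lambda^{|\delta\triangle S|}\Pi(\cB_\delta)\le\Big(\sum_{k\ge0}p^{-uk/8}\Big)\prod_{j\in S}(1+\lambda b_j)\le2e\,p^{(C_3+u)s_{\rm w}} .
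\]
Take $C_2$ to be an integer with $3uC_2/4\ge C_3+u$. Markov's inequality and \eqref{contr} give
\begin{equation}\label{final}
\Pi\big(\cB^c\cup\{|\delta\triangle S|>C_2s_{\rm w}\}\big)\le2p^{-u}+2e\,p^{-3u/4}\le p^{-u/2}.
\end{equation}
This proves the theorem.\qed

\subsection{Proof of Corollary \ref{cor}}\label{pf:cor}
We work on the event of the preceding proof. There $R\ge2r$, and \eqref{final} gives $\Pi(\cB_S)\ge1-p^{-u/2}$. Hence $\mathsf e\le Cp^{-u/2}$. The second term of \eqref{KL1} is at most $C/n$.

We have $\nabla_S^3\ell(\theta)=-\sum_i\psi'''(\ip{x_i}\theta,y_i)\,x_{i,S}^{\otimes3}$. By H\"older's inequality and Lemma \ref{lem:design}(b),
\[
\mathsf a_{\rm op}\le C(n+d^{3/2})\le Cn .
\]
This proves the first assertion.

For the second, note that
\[
\mathsf a_{\rm F}^2\le B^2\sum_{i,k}|\ip{x_{i,S}}{x_{k,S}}|^3 .
\]
Under B\ref{B2}, each diagonal term has mean at most $Cs^3$. Conditioning on $x_k$ shows that each other term has mean at most $C\E\|x_{k,S}\|^3\le Cs^{3/2}$. Therefore
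\[
\mathsf a_{\rm F}^2/\uk^3=O_P(s^3/n^2+s^{3/2}/n)=O_P(s^{3/2}/n),
\]
and \eqref{VA} completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:fail}}\label{pf:fail}
Since $c_0\le C_1^{-2}$, we have $s^{-1/2}\ge C_1\sqrt{\log(p)/n}$, so $s_{\rm w}=0$. The proof of Theorem \ref{thm:reg} up to \eqref{contr} uses only $s\log p\le c_0n$. Thus H\ref{H2}, \eqref{mom} and \eqref{contr} hold with probability tending to one. Here $\sqrt n=o(s)$, $s=o(n)$ and $d\le2s$. We show that $|g_{s+1}|\ge cs$.

Let $\Lambda(t)=1/(1+e^{-t})$ and $\sigma_i=2\chi_i-1$. Then $J=\Lambda'(1)I$. By Lemma \ref{lem:design}(c) and \eqref{mom},
\[
\mathsf r:=\E_\nu\sum_i(1\wedge|\ip{x_i}h|)\ip{x_i}h^2\le C\,\E_\nu\big[\|h\|^2(n\|h\|^{1/2}+d)\big]=o(s).
\]
On $\R^S$, neither the slab nor the penalty contributes to $\partial_{s+1}L$. The derivatives of $\Lambda$ are bounded, so the remainder in its second-order expansion at $1$ is $O(t^2(1\wedge|t|))$. With $A=X_S'\sigma$, this gives
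\begin{equation}\label{gexp}
g_{s+1}=\ip\sigma\varepsilon-\Lambda'(1)\ip A{\bar h}-\frac{\Lambda''(1)}2\,\E_\nu\sum_i\sigma_i\ip{x_i}h^2+O(\mathsf r).
\end{equation}
The first term is $O_P(\sqrt n)=o_P(s)$.

\emph{The second term.} A first-order expansion in the identity $g_S=0$ gives
\[
0=G_S-H_{SS}\bar h+X_S'\varrho-\rho_1\bar\theta-\E_\nu\nabla_SP,\qquad\text{where }\|\varrho\|^2\le C\mathsf r .
\]
We have $\|X_S'\varrho\|\le C\sqrt{n\mathsf r}$ and $\|(H-nJ)_{SS}\bar h\|\le Cs$. Together with \eqref{mom}, these show that
\[
\|n\Lambda'(1)\bar h-G_S\|=o_P(\sqrt{ns}).
\]
Since $\E[\sigma_ix_{i,S}]=0$, we have $\E\|A\|^2=ns$. Hence
\[
\Lambda'(1)\ip A{\bar h}=\ip{X_SA}\varepsilon/n+o_P(s).
\]
Given $X$, the variable $\ip{X_SA}\varepsilon$ is centered, with variance at most $\|X_SA\|^2=O_P(n^2s)$. So the second term of \eqref{gexp} is $o_P(s)$.

\emph{The third term.} By \eqref{design},
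\[
\E[\sigma_ix_{i,S}x_{i,S}']=\tfrac12(\theta_\star\theta_\star'+2\Gamma)-\tfrac12\theta_\star\theta_\star'=\Gamma .
\]
The argument for Lemma \ref{lem:design}(a) shows that $\sum_i\sigma_ix_{i,S}x_{i,S}'-n\Gamma$ has operator norm $O_P(\sqrt{ns})$. Therefore
\[
\E_\nu\sum_i\sigma_i\ip{x_i}h^2=n\,\E_\nu\|\Gamma h\|^2+o_P(s).
\]
For a unit vector $v\in\R^S$, integration by parts gives
\[
\E_\nu[\ip v{\nabla L}\ip vh]=-1,\qquad\E_\nu\ip v{\nabla L}^2=-\E_\nu[v'\nabla^2Lv]\le K .
\]
By the Cauchy--Schwarz inequality, $\E_\nu\ip vh^2\ge1/K$. Summing over an orthonormal basis of the range of $\Gamma$ gives $n\E_\nu\|\Gamma h\|^2\ge n(s-1)/K\ge cs$.

Since $\Lambda''(1)\ne0$, \eqref{gexp} shows that $|g_{s+1}|\ge cs$ with probability tending to one. By \eqref{lower},
\[
\Pi(\cB_S)\le Cp^{2+u}e^{-cs^2/n}\le p^{-u}
\]
if $C_5$ is large. Finally, $\Pi(\delta=S)\le\Pi(\cB_S)+\Pi(\cB^c)\le3p^{-u}$.\qed

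\section{Some technical results}
The first lemma collects published results. Part (i) is from \cite{Pr}; for (ii) and (iii) see \cite{BoL,BGL}.

\begin{lemma}\label{lem:std}
\begin{enumerate}
\item[(i)] If $f(x,w)$ is jointly concave and the integrals are finite, then $w\mapsto\log\int e^{f(x,w)}\rd x$ is concave.
\item[(ii)] Let $\mu\propto e^f$, where $f$ is continuously differentiable, $f+\frac12\|\cdot\|_A^2$ is concave, and $A\succeq\kappa I$ with $\kappa>0$. Every law $\mu'$ with a positive continuously differentiable density satisfies
\[
\frac\kappa2\|\E_{\mu'}\theta-\E_\mu\theta\|^2\le\KL{\mu'}\mu\le\frac1{2\kappa}\E_{\mu'}\Big\|\nabla\log\frac{\rd\mu'}{\rd\mu}\Big\|^2 .
\]
If $\phi$ is $1$-Lipschitz for $\|\cdot\|_A$, then $\mu(\phi>\E_\mu\phi+t)\le e^{-t^2/2}$ for $t\ge0$.
\item[(iii)] If $\gamma$ is Gaussian with covariance at most $\kappa^{-1}I$, then $\mathrm{Var}_\gamma(\phi)\le\kappa^{-1}\E_\gamma\|\nabla\phi\|^2$.
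\end{enumerate}
\end{lemma}

The second lemma gives the design estimates. Its proof uses standard net arguments \cite{V}. The notation $\varepsilon,G,H$ is that of Section \ref{pf:reg}.

\begin{lemma}\label{lem:design}
Assume B\ref{B1}, and B\ref{B2} or B\ref{B4}. Let $1\le t\le n$. Let $\cV$ be a deterministic union of at most $e^t$ subspaces, each of dimension at most $t$, and suppose that the elements of $\cV$ are $(s+\bar s)$-sparse. With probability at least $1-Ce^{-t}$, for all unit vectors $v,w\in\cV$ and all $h\in\cV$:
\begin{enumerate}
\item[(a)] $|\ip Gv|+|v'(H-nJ)w|\le C\sqrt{nt}$;
\item[(b)] $\|Xv\|^2\le Cn$ and $\|Xv\|_3\le C(n^{1/3}+\sqrt t)$;
\item[(c)] $\sum_i(1\wedge|\ip{x_i}h|)\ip{x_i}v^2\le C(n\|h\|^{1/2}+t)$.
\end{enumerate}
The constant $C$ depends only on $B$.
\end{lemma}
\begin{proof}
For real $\lambda$ we have $\psi(\eta_i,y_i)-\psi(\eta_i+\lambda,y_i)\ge\lambda\varepsilon_i-B\lambda^2/2$. So \eqref{central} gives
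\[
\E[e^{\lambda\varepsilon_i}\,|\,x_i]\le e^{B\lambda^2/2}.
\]
In particular, $\varepsilon_i$ is centered and sub-Gaussian given $x_i$.

Assume B\ref{B2}. The variables $\varepsilon_i\ip{x_i}v$ and $\psi''(\eta_i,y_i)\ip{x_i}v\ip{x_i}w$ are sub-exponential. By Bernstein's inequality \cite[Theorem 2.8.1]{V}, the bound in (a) holds for fixed $v,w$ with probability at least $1-4e^{-8t}$. Take a $1/4$-net with at most $9^t$ points in the unit sphere of each subspace. A union bound over pairs of net points proves (a).

For a fixed unit vector $v$ and a set $N\subseteq\{1,\dots,n\}$ of size $m$,
\[
\mathbb P\Big(\sum_{i\in N}\ip{x_i}v^2>B^2\lambda\Big)\le2^me^{-\lambda}.
\]
Choose $\lambda=m\log(4en/m)+4t$. Take a union bound over $m\ge1$, over the at most $(en/m)^m$ sets $N$, and over $1/2$-nets with at most $5^t$ points in each subspace. With probability at least $1-e^{-t}$,
\begin{equation}\label{topk}
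\sum_{i\in N}\ip{x_i}v^2\le C\Big(|N|\log\frac{en}{|N|}+t\Big)\quad\text{for all nonempty }N\text{ and all unit }v\in\cV .
\end{equation}
Taking $|N|=n$ gives the first half of (b). Also, the $m$th largest of the numbers $\ip{x_i}v^2$ is at most $C(\log(en/m)+t/m)$. Summing the powers $3/2$ gives $\|Xv\|_3^3\le C(n+t^{3/2})$, which is the second half.

For (c), let $h\ne0$ and $N=\{i:|\ip{x_i}h|>\|h\|^{1/2}\}$. By (b), $|N|\le Cn\|h\|$, and the indices outside $N$ contribute at most $Cn\|h\|^{1/2}$. By \eqref{topk} and the inequality $m\log(en/m)\le2\sqrt{mn}$, the indices in $N$ contribute at most $C(n\|h\|^{1/2}+t)$.

Now assume B\ref{B4}. Part (b) follows from H\"older's inequality. So does (c), whose left side is at most $Cn\min(1,\|h\|)$. Finally, $H=nJ$, and $\ip Gv$ is sub-Gaussian with variance proxy $B\|Xv\|^2\le Cn$. The same nets then give (a).
\end{proof}

\end{document}
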